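\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\dpl}{\delta_{\rm Pl}}
\newcommand{\lpl}{\ell_{\rm Pl}}
\newcommand{\s}{\sigma}
\newcommand{\e}{\epsilon}
\newcommand{\vp}{\varphi}
\newcommand{\cP}{{\cal P}}
\newcommand{\rmd}{{\rm d}}
\newcommand{\rmi}{{\rm i}}

\title{Exact linear inverse-volume corrections to the inflationary spectra of loop quantum cosmology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We compute in closed form the scalar and tensor spectra of inflation in loop quantum cosmology at first order in the inverse-volume correction $\delta\propto a^{-\s}$, the order at which the effective equations are known. For exponential potentials the result holds to all orders in slow roll, and we prove that the remainder is $o(\delta)$ for every state of sufficient adiabatic order. For general potentials we give the coefficient of $\delta$ through next-to-leading order in slow roll. The outcome differs from the spectra used in data analyses so far. At leading order, scalar power on large scales is suppressed for $0<\s<7/4$, where an enhancement had been expected, and tensor power is suppressed for $0<\s<3$. The terms proportional to $\delta/\e$, on which the tightest published bounds rest, cancel. As a consequence, perturbative corrections with $0<\s<3$ cannot lower the scalar index at $0.05\,{\rm Mpc}^{-1}$ by more than about $2.5\times10^{-5}$, while they can raise it by $10^{-2}$.
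\end{abstract}

\section{Introduction}

A small quantum-gravity effect can be tested only if its imprint is calculated with a small \emph{relative} error. An approximation that reproduces the full primordial spectrum very well may still misjudge the part due to new physics. The danger is greatest when that part changes by a factor of order one in a Hubble time, because its time derivatives are then as large as the effect itself.

The inverse-volume corrections of loop quantum cosmology (LQC) are of this kind. They reflect the discreteness of space and are described by a quantity $\delta\propto a^{-\s}$, where $a$ is the scale factor. Anomaly-free perturbation equations are available at first order in $\delta$ \cite{BH,BHKS}, and Bojowald and Calcagni reduced them to Mukhanov form \cite{BC}. Bojowald, Calcagni and Tsujikawa \cite{BCT} resummed the runnings of the resulting spectra and compared them with WMAP data. They found an enhancement of power on large scales and bounded $\delta$ accordingly.

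The mode functions of \cite{BC,BCT} come from matching asymptotic solutions at horizon crossing. Zhu et al.\ pointed out that this step is inaccurate and replaced it by a third-order uniform asymptotic approximation, first for integer $\s$ \cite{Z1,Z2} and then for any $\s$ \cite{Z3}. Theirs is, to our knowledge, the most refined calculation to date. Their scalar spectrum contains a term $\delta/\e$, with $\e$ the first slow-roll parameter, which leads to much tighter bounds. The subject has been taken up again after the ACT data release \cite{P1,Roy,P2}. In particular, the spectra of \cite{Z3} were used in \cite{P2} to argue that inverse-volume effects lower the scalar index appreciably.

Here we solve the same equations with neither approximation. Let $\bar\cP$ be the classical spectrum and $\delta(k)$ the value of $\delta$ at Hubble exit. At leading order in slow roll we obtain, for any potential,
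\be\label{main1}
\cP_{\rm s,t}(k)=\bar\cP_{\rm s,t}(k)\,[1+C_{\rm s,t}\,\delta(k)]\,,
\ee
\be\label{main2}
C_{\rm t}=-\frac{\sqrt\pi\,\Gamma\!\left(1+\frac\s2\right)}{2\,\Gamma\!\left(\frac{3-\s}{2}\right)}\,,\qquad
C_{\rm s}=\frac{(7-4\s)(3+\s)}{4(3-\s)}\,C_{\rm t}\,.
\ee
There is no $1/\e$ term, and both coefficients are negative for $\s<7/4$. The full result is eq.~(\ref{master}). For exponential potentials it is exact in $\e$ and its remainder is controlled rigorously. For other potentials it is a slow-roll expansion of the usual kind, which includes the terms of order $\e\delta$, one order beyond \cite{Z3}.

Several ingredients have precedents. Stewart \cite{Stewart} found the linear response of a de Sitter mode to a power-law perturbation of its equation, and stressed that the standard slow-roll series can fail for such perturbations. Our response function extends his to any Bessel index. We also derive it without assuming that the perturbation is small at all times, which is necessary because $\delta$ grows towards the past. The use of the sound horizon as a time variable is standard \cite{KP}. Solutions in special functions exist for particular exponents \cite{GBG,Z1}, and one of them will serve as a check. The strong infrared growth of tensor power reported in \cite{GBG} is nonlinear in the correction and lies outside our regime.

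Section \ref{dyn} sets out the effective equations. In section \ref{resp} we determine how a spectrum responds to a decaying correction. Section \ref{spec} applies the result to LQC, checks it, and traces the differences from earlier formul\ae. Observational consequences are drawn in section \ref{obs}.

\section{Effective dynamics}\label{dyn}

We take as given the effective equations of \cite{BC}, which are also collected in section II of \cite{Z3}. We set $8\pi G=1$.

\subsection{Background}

The Friedmann and Klein--Gordon equations of a flat universe are
\be\label{bg}
H^2=\frac\alpha3\left(\frac{\dot\vp^2}{2\nu}+V\right),\qquad
\frac{\rmd}{\rmd t}\left(\frac{a^3\dot\vp}{\nu}\right)=-a^3V_{,\vp}\,,
\ee
where $\alpha=1+\alpha_0\dpl$, $\nu=1+\nu_0\dpl$ and $\dpl\propto a^{-\s}$. These correction functions, and those introduced below, may contain arbitrary further terms that are smooth in $\dpl$ and of order $\dpl^2$. We write $\delta:=\alpha_0\dpl$. Anomaly cancellation requires
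\be\label{anom}
\nu_1:=\nu_0\left(1+\frac\s6\right)=\frac{6-\s}{2(3-\s)}\,\alpha_0\,,
\ee
or $\alpha_0=0$ if $\s=3$. Inverse-volume operators give positive $\alpha_0$ and $\nu_0$ \cite{BC}. Within the usual range $0<\s\le6$, this selects $\s<3$.

The equations simplify in the variables
\be
h:=\frac{H}{\sqrt\alpha}\,,\qquad X:=\frac{\dot\vp}{\nu h}\,,\qquad
\lambda:=-\frac{V_{,\vp}}{V}\,,\qquad D:=\frac{\rmd}{\rmd\ln a}\,.
\ee
The Friedmann equation becomes $V=h^2(3-\nu X^2/2)$. Differentiating it and using the Klein--Gordon equation, one finds
\begin{align}
D\vp&=\frac{\nu X}{\sqrt\alpha}\,,\qquad
D\ln h=-\frac{X^2}{2}\left(\nu-\frac{D\nu}{6}\right),\label{Dh}\\
DX&=-3X+\frac{\lambda}{\sqrt\alpha}\left(3-\frac{\nu X^2}{2}\right)
+\frac{X^3}{2}\left(\nu-\frac{D\nu}{6}\right).\label{DX}
\end{align}
At first order, $\nu-D\nu/6=1+\nu_1\dpl$.

A bar will denote the classical attractor that the solution approaches as $\dpl$ decays. Our slow-roll parameters always refer to this classical solution:
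\be
\e_1:=-D\ln\bar H=\frac{\bar X^2}{2}\,,\qquad \e_2:=D\ln\e_1\,.
\ee
They therefore vary slowly and have no hidden dependence on $\dpl$. By $\dpl(k)$ we mean the value of $\dpl$ at $a\bar H=k$.

\subsection{Perturbations}

In conformal time $\tau$, scalar and tensor modes obey
\be\label{muk}
\partial_\tau^2u_k+\left(s^2k^2-\frac{\partial_\tau^2z}{z}\right)u_k=0\,,\qquad s^2=1+\chi\dpl\,,
\ee
with canonical normalization. In the two sectors,
\begin{align}
z_{\rm s}&=\frac{a\dot\vp}{H}\left[1+\left(\frac{\alpha_0}{2}-\nu_0\right)\dpl\right],&
\chi_{\rm s}&=\frac{\s\nu_1}{3}+\frac{15-\s}{6}\alpha_0=\frac{15-4\s}{2(3-\s)}\alpha_0\,,\\
z_{\rm t}&=a\left(1-\frac{\alpha_0}{2}\dpl\right),&
\chi_{\rm t}&=2\alpha_0\,.
\end{align}
The second form of $\chi_{\rm s}$ uses (\ref{anom}). Note that $z_{\rm s}=aX[1+O(\dpl^2)]$. Each spectrum is a fixed multiple of the late-time value of $k^3|u_k/z|^2$.

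Introduce the sound horizon $\rho$ and rescale the mode:
\be
\rho:=\int_\tau^0 s\,\rmd\tilde\tau\,,\qquad q:=z\sqrt s\,,\qquad \psi:=\sqrt{2ks}\,u_k\,.
\ee
Equation (\ref{muk}) is then exactly equivalent to
\be\label{mode}
\partial_\rho^2\psi+\left(k^2-\frac{\partial_\rho^2q}{q}\right)\psi=0\,,\qquad
\cP\propto k^2\lim_{\rho\to0}\left|\frac\psi q\right|^2 .
\ee
All quantum corrections now reside in the single function $q(\rho)$.

\section{Response to a decaying correction}\label{resp}

A Born expansion of $\psi$ is not uniformly valid, because the correction accumulates a large phase inside the horizon. We therefore work with a quantity that is insensitive to this phase.

\subsection{Assumptions and vacuum}\label{assum}

Let $\mu>0$ and $p>0$. Suppose that $q$ is smooth and positive on $(0,\rho_{\rm i}]$, that $q\sim q_0\rho^{1/2-\mu}$ as $\rho\to0$, and that
\be\label{hyp}
\frac{\partial_\rho^2q}{q}=\frac{\mu^2-\frac14}{\rho^2}+U(\rho)\,,\qquad
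\lim_{\rho\to0}(\rho\partial_\rho)^l\left[\rho^{2-p}U-b\right]=0\quad(l\ge0)
\ee
for some constant $b$. We do not require $U$ to be small at the initial time $\rho_{\rm i}$.

In this section primes denote derivatives with respect to $x:=k\rho\le x_{\rm i}:=k\rho_{\rm i}$. The mode equation reads
\be\label{psi}
\psi''+(1-w)\psi=0\,,\qquad w=w_0+v\,,\qquad w_0=\frac{\mu^2-\frac14}{x^2}\,,\qquad v=\frac{U(x/k)}{k^2}\,.
\ee
By (\ref{hyp}), uniformly in $k$ and in $0<x\le x_{\rm i}$,
\be\label{sym}
v^{(l)}=O(k^{-p}x^{p-2-l})\,,\qquad w^{(l)}=O(x^{-2-l})\,.
\ee
Moreover, at fixed $x$, $k^pv\to b\,x^{p-2}$ with all derivatives as $k\to\infty$.

For $v=0$ the Bunch--Davies mode is $\psi_0=j+\rmi n$, where $j=\sqrt{\pi x/2}\,J_\mu$, $n=\sqrt{\pi x/2}\,Y_\mu$ and $jn'-j'n=1$. Together with $q=q_0\rho^{1/2-\mu}$, it defines the reference spectrum $\bar\cP$.

The function $y=|\psi|^2$ is annihilated by the operator
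\be
Ly:=y'''+4(1-w)y'-2w'y\,.
\ee
We write $L_0$ for $L$ at $v=0$, and $y_0:=j^2+n^2$. The adiabatic expansion of $y$ is generated by
\be
R_0=1\,,\qquad 4R_{l+1}'=-R_l'''+4wR_l'+2w'R_l\,.
\ee
This recursion is solved by polynomials $R_l[w]$ in $w$ and its derivatives, homogeneous of weight $2l$ when $w^{(i)}$ is given weight $2+i$ \cite{GD}. For example, $R_1=w/2$ and $R_2=(3w^2-w'')/8$. The partial sums satisfy
\be\label{LS}
S_M[w]:=\sum_{l=0}^MR_l[w]\,,\qquad LS_M[w]=-4R_{M+1}[w]'\,.
\ee

We choose an integer $M\ge0$ with $2M+2>p$. Our only assumption on the state is that $|\psi|^2$ and its first two derivatives agree at $x_{\rm i}$ with those of $S_M[w]$, up to $O(k^{-2M-2})$. WKB initial data of order $2M$ have this property. For $p<2$, plane-wave data suffice.

\subsection{Derivation of the linear response}

Let $f$ be the real solution of (\ref{psi}) defined by
\be
f(x)=j(x)+\int_0^x\rmd t\,[j(t)n(x)-n(t)j(x)]\,v(t)f(t)\,.
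\ee
On any bounded interval the kernel in brackets is $O(t^{1/2-\mu}x^{1/2+\mu})$, and $\int t|v|\,\rmd t=O(k^{-p})$. Iteration therefore converges and gives
\be\label{fj}
f-j=O(k^{-p}x^{1/2+\mu+p})\,,\qquad f'-j'=O(k^{-p}x^{-1/2+\mu+p})
\ee
on that interval. For $x\ge2$ we have $|(f^2+f'^2)'|\le|w|(f^2+f'^2)$ with $w=O(x^{-2})$. Hence $f$ and $f'$ are bounded on all of $[2,x_{\rm i}]$, uniformly for large $k$.

The Wronskian $W=f\psi'-f'\psi$ is constant. From $(\psi/f)'=W/f^2$, $(n/j)'=1/j^2$ and (\ref{fj}), it follows that $\psi/n\to W$ as $x\to0$. Thus $\cP/\bar\cP=|W|^2$. For an arbitrary function $y$, define the Ermakov--Lewis form \cite{Lewis}
\be\label{E}
E[y]:=yf'^2-y'ff'+\left[\frac{y''}{2}+(1-w)y\right]f^2\,.
\ee
Direct calculation with (\ref{psi}) shows that
\be\label{dE}
E[y]'=\frac12f^2\,Ly\,,\qquad E[\,|\psi|^2]=|W|^2=\frac{\cP}{\bar\cP}\,.
\ee

We apply the first identity to a trial function that interpolates between the classical solution and the corrected adiabatic one:
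\be\label{trial}
y=y_0+\theta(x)\left(S_M[w]-S_M[w_0]\right).
\ee
Here $\theta$ is smooth, vanishes for $x\le1$ and equals $1$ for $x\ge2$. At large $x$, $y_0$ has a differentiable asymptotic series in $x^{-2}$ with leading term $1$ \cite[\S10.18]{DLMF}. The equation $L_0y_0=0$ fixes its coefficients uniquely, so $d:=y_0-S_M[w_0]$ obeys $d^{(l)}=O(x^{-2M-2-l})$.

Near $x_{\rm i}$ we have $y=S_M[w]+d$. The assumption on the state and the boundedness of $f$ and $f'$ then give
\be
E[y](x_{\rm i})=\frac{\cP}{\bar\cP}+O(k^{-2M-2})\,.
\ee
Near $x=0$ we have $y=y_0$, so that $E[y]=|f\psi_0'-f'\psi_0|^2-vy_0f^2\to1$. Integrating (\ref{dE}), we arrive at
\be\label{rep}
\frac{\cP}{\bar\cP}-1=\frac12\int_0^{x_{\rm i}}\rmd x\,f^2Ly+O(k^{-2M-2})\,.
\ee

It remains to bound the integrand. For $x\le1$ one has $Ly=-4vy_0'-2v'y_0$ with $y_0=O(x^{1-2\mu})$. For $1\le x\le2$ one has $Ly=O(k^{-p})$. For $x\ge2$, eq.~(\ref{LS}) yields
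\be
Ly=-4\left(R_{M+1}[w]-R_{M+1}[w_0]\right)'-4vd'-2v'd\,.
\ee
Each monomial in the first term has weight $2M+3$ and contains $v$ or one of its derivatives. By (\ref{sym}),
\be\label{dom}
k^pf^2Ly=\begin{cases}O(x^{p-1})\,,&0<x\le2\,,\\ O(x^{p-2M-3})\,,&2\le x\le x_{\rm i}\,.\end{cases}
\ee
This bound is independent of $k$, and it is integrable on $(0,\infty)$ because $0<p<2M+2$. Dominated convergence in (\ref{rep}) now proves that
\be\label{lin}
\frac{\cP}{\bar\cP}=1+b\,I(p)\,k^{-p}+o(k^{-p})\qquad(k\to\infty)\,,
\ee
where
\be\label{I}
I(p)=\frac12\int_0^\infty\rmd x\,j^2\left[L_0(\theta\,\Lambda g)-4gy_0'-2g'y_0\right],\qquad g:=x^{p-2},
\ee
and $\Lambda$ is the linearization of $S_M$ about $w_0$.

\subsection{Response function}

The integrand of (\ref{I}) is entire in $p$. It obeys the bounds (\ref{dom}), with ${\rm Re}\,p$ in the exponents, locally uniformly in $p$. Hence $I$ is analytic for $0<{\rm Re}\,p<2M+2$, and it is enough to evaluate it for $0<p<1$.

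In this range the first term integrates to zero by (\ref{dE}) with $v=0$, since $\theta\Lambda g$ and its derivatives vanish at both ends. In the other terms we integrate $g'$ by parts, again without boundary contributions. Using $y_0'j^2-2y_0jj'=2jn$, we get
\be
I(p)=-\pi\int_0^\infty\rmd x\,x^{p-1}J_\mu Y_\mu\,.
\ee
The Weber--Schafheitlin formula \cite[eq.~10.22.57]{DLMF} states that, for $-\mu-\kappa<p<1$,
\be
A_\kappa:=\int_0^\infty\rmd x\,x^{p-1}J_\mu J_\kappa
=\frac{2^{p-1}\,\Gamma(1-p)\,\Gamma\!\left(\frac{\mu+\kappa+p}{2}\right)}
{\Gamma\!\left(1+\frac{\mu-\kappa-p}{2}\right)\Gamma\!\left(1+\frac{\kappa-\mu-p}{2}\right)\Gamma\!\left(1+\frac{\mu+\kappa-p}{2}\right)}\,.
\ee
The reflection formula gives $A_{-\mu}/A_\mu=\sin[\pi(\mu+p/2)]/\sin(\pi p/2)$. Since $Y_\mu\sin\pi\mu=J_\mu\cos\pi\mu-J_{-\mu}$, we find
\be
I(p)=\pi\cot\left(\frac{\pi p}{2}\right)A_\mu
=\frac{\sqrt\pi\,\Gamma\!\left(\frac p2\right)\Gamma\!\left(\mu+\frac p2\right)}
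{2\,\Gamma\!\left(\frac{1+p}{2}\right)\Gamma\!\left(1+\mu-\frac p2\right)}\,.
\ee
The last step uses the duplication formula, and integer $\mu$ follows by continuity.

In applications it is $q$ that is known. If $q=q_0\rho^{1/2-\mu}e^{F}$, then
\be\label{UF}
\rho^2U=\rho\partial_\rho(\rho\partial_\rho-2\mu)F+(\rho\partial_\rho F)^2\,.
\ee
A term $F=F_0\rho^p$ thus gives $b=p(p-2\mu)F_0$, and (\ref{lin}) becomes
\be\label{K}
\frac{\cP}{\bar\cP}=1-2F_0K(\mu,p)\,k^{-p}+o(k^{-p})\,,\qquad
K(\mu,p):=\frac{\sqrt\pi\,\Gamma\!\left(1+\frac p2\right)\Gamma\!\left(\mu+\frac p2\right)}
{\Gamma\!\left(\frac{1+p}{2}\right)\Gamma\!\left(\mu-\frac p2\right)}\,.
\ee
For $\mu=3/2$ one has $K=2^{-p}\cos(\pi p/2)\Gamma(2+p)/(1-p)$, which is the function appearing in eq.~(35) of \cite{Stewart}. A term $F\propto\rho^{2\mu}$ drops out of (\ref{UF}) at linear order. This is the infinitesimal form of Wands' duality \cite{Wands}, and it will remove the dependence on the initial velocity of the inflaton.

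\section{Inflationary spectra}\label{spec}

\subsection{Exponential potentials}\label{expo}

Let $V=V_0e^{-\lambda\vp}$ with $0<\lambda<\sqrt2$. The classical attractor has $\bar X=\lambda$, $\e_1=\e:=\lambda^2/2$ and $\e_2=0$. We make no slow-roll approximation. We consider any solution with $X\to\lambda$, and assume
\be\label{range}
0<\s<6-2\e\,,\qquad \s\ne3-\e\,.
\ee

With $X=\lambda(1+\xi)$, eq.~(\ref{DX}) becomes
\be\label{xi}
D\xi=-(3-\e)\xi+\left[-\frac{3-\e}{2}\alpha_0+\frac{\s\e}{6}\nu_0\right]\dpl+O(\xi^2+\dpl^2)\,.
\ee
Together with $D\dpl=-\s\dpl$, this is a smooth autonomous system with a stable node at the origin. By (\ref{range}) we can pick $\gamma$ such that $\s<2\gamma<2\min(\s,3-\e)$ and $2\gamma\neq3-\e$. Then $\xi$ and $\dpl$ are $O(a^{-\gamma})$, and variation of constants gives
\be\label{zeta}
\xi\simeq\zeta_{\rm s}\dpl\,,\qquad
\zeta_{\rm s}=\frac{-\frac12(3-\e)\alpha_0+\frac16\s\e\nu_0}{3-\e-\s}\,.
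\ee
In this subsection, $\simeq$ denotes equality up to a constant multiple of the transient $a^{-(3-\e)}$ and a remainder $O(a^{-2\gamma})$. Differentiating the equations of motion shows that every $D$-derivative of the remainder obeys the same bound.

We thus have $\ln(z/\bar z)\simeq\zeta\dpl$ in both sectors, with $\zeta_{\rm t}=-\alpha_0/2$. Integration of (\ref{Dh}) gives, with $\bar H\propto a^{-\e}$,
\be\label{beta}
\ln\frac{H}{\bar H}\simeq\beta\dpl\,,\qquad
\beta=\frac{\alpha_0}{2}+\frac\e\s\,(2\zeta_{\rm s}+\nu_1)\,.
\ee
The sound horizon is $\rho=\int_a^\infty s\,\rmd a/(a^2H)$, so that
\be\label{rho}
\ln\frac{\rho}{\bar\rho}\simeq\frac{\chi/2-\beta}{1+p}\,\dpl\,,\qquad
\bar\rho=\frac{1}{(1-\e)a\bar H}\,,\qquad p:=\frac{\s}{1-\e}\,.
\ee
Classically, $\bar z=q_0\bar\rho^{\,1/2-\mu}$ with
\be\label{mu}
\mu=\frac12+\frac{1}{1-\e}\,.
\ee
Eliminating $\bar\rho$ in favor of $\rho$ in $q=z\sqrt s$, we obtain
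\be\label{c}
F\simeq c\,\dpl\,,\qquad
c=\zeta+\frac\chi4+\frac{\mu-\frac12}{1+p}\left(\frac\chi2-\beta\right).
\ee

Up to terms $O(a^{-2\gamma})$, we have $\dpl=\dpl(k)[(1-\e)k\rho]^p$ and $a^{-(3-\e)}\propto\rho^{2\mu}$. The transient is therefore annihilated by the linear part of (\ref{UF}). The quadratic part and the remainder are $O(a^{-2\gamma})=o(\rho^p)$, as are their derivatives in $\ln\rho$. This verifies (\ref{hyp}). For any state allowed in section \ref{assum}, eq.~(\ref{K}) then gives, as $k\to\infty$,
\be\label{master}
\boxed{\;\frac{\cP(k)}{\bar\cP(k)}=1-2c\,(1-\e)^pK(\mu,p)\,\dpl(k)+o\big(\dpl(k)\big)\;}
\ee
in both sectors. The coefficient is independent of the initial time, of the initial velocity, of the choice of adiabatic state, and of the unknown $O(\dpl^2)$ terms in the correction functions.

The derivation did not use (\ref{anom}) or the particular value of $\chi$. At the excluded point $\s=3-\e$ the coefficient has a finite limit, because the pole of $c$ meets the zero of $K$ at $p=2\mu$. For $\s\ge6-2\e$ the square of the transient can compete with $\dpl$. Equation (\ref{master}) still holds there for solutions with $\xi=O(\dpl)$, since the transient is then absent and the remainders are $O(\dpl^2)$.

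\subsection{General potentials}\label{gen}

For an arbitrary potential we expand the coefficient of $\dpl$ to first order in $\e_1$ and $\e_2$, at fixed $\s\neq3$ and on the attractor. As usual, $D\e_1$ and $D\e_2$ count as second order. No expansion in $\s$ is made.

Set $X=\bar X(1+\xi)$ and $\vp=\bar\vp+\bar Xm$, so that $m$ is a displacement in e-folds. The classical form of (\ref{DX}) is $\lambda(3-\e_1)=\Omega\bar X$, where $\Omega:=3-\e_1+\e_2/2$. It implies $\lambda_{,\vp}=\e_2/2$ at first order. Linearizing (\ref{DX}) and the first of eqs.~(\ref{Dh}), we find
\begin{align}
D\xi&=-\Omega\xi+\frac32\e_2m+\left(-\frac{\Omega\alpha_0}{2}+\frac{\s\e_1\nu_0}{6}\right)\dpl\,,\\
Dm&=-\frac{\e_2}{2}m+\xi+\left(\nu_0-\frac{\alpha_0}{2}\right)\dpl\,.
\end{align}
We need $m$ only at zeroth order. At that order $\xi=-3\alpha_0\dpl/[2(3-\s)]$, which equals $(\alpha_0/2-\nu_1)\dpl$ by (\ref{anom}). Hence $Dm=-\s\nu_0\dpl/6$ and $m=\nu_0\dpl/6$. Substituting back gives
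\be\label{zetag}
\zeta_{\rm s}=\frac{-\frac12\Omega\alpha_0+\left(\frac16\s\e_1+\frac14\e_2\right)\nu_0}{\Omega-\s}\,.
\ee

To this order, eqs.~(\ref{beta}) and (\ref{rho}) hold with $\e$ replaced by $\e_1$. The classical functions $\bar z$ are still powers of $\bar\rho$ \cite{SL}, with
\be\label{mug}
\mu_{\rm s}=\frac32+\e_1+\frac{\e_2}{2}\,,\qquad \mu_{\rm t}=\frac32+\e_1\,,\qquad p=\s(1+\e_1)\,.
\ee
The neglected terms are second-order parameters multiplied by powers of $\ln x$. They do not affect the convergence in (\ref{dom}), which has a power-law margin at both ends. Equation (\ref{master}) therefore applies with $\e\to\e_1$ and the values (\ref{mug}), up to terms of order $\e_i\e_j\dpl$.

From (\ref{beta}) and (\ref{anom}), $\beta=\frac12\alpha_0[1-\e_1/(3-\s)]$. Inserting this and (\ref{zetag}) into (\ref{c}), we obtain
\begin{align}
\frac{c_{\rm s}}{\alpha_0}={}&\frac{(7-4\s)(3+\s)}{8(3-\s)(1+\s)}
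+\left[\frac{11}{4(3-\s)(1+\s)^2}-\frac{\s^2}{(6+\s)(3-\s)^2}\right]\e_1\nonumber\\
&+\left[\frac{\s^2+3\s+18}{4(6+\s)(3-\s)^2}+\frac{9-2\s}{8(3-\s)(1+\s)}\right]\e_2\,,\label{cs}\\
\frac{c_{\rm t}}{\alpha_0}={}&\frac{1}{2(1+\s)}\left[1+\frac{4\e_1}{(3-\s)(1+\s)}\right].\label{ct}
\end{align}
In terms of the potential, $\e_1=\e_V$ and $\e_2=4\e_V-2\eta_V$ at this order, with $\e_V=\lambda^2/2$ and $\eta_V=V_{,\vp\vp}/V$.

At leading order $C=-2(c/\alpha_0)K(3/2,\s)$, where
\be
K\!\left(\tfrac32,\s\right)=(1+\s)\,\frac{\sqrt\pi\,\Gamma\!\left(1+\frac\s2\right)}{2\,\Gamma\!\left(\frac{3-\s}{2}\right)}\,.
\ee
This is the result (\ref{main2}). For $0<\s<3$ the coefficient $C_{\rm t}$ is negative, while $C_{\rm s}$ changes from negative to positive at $\s=7/4$. Slow-roll corrections displace this zero by $O(\e_i)$. In the special case $\s=3$, $\alpha_0=0$, there is no leading-order effect because $K(3/2,3)=0$.

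\subsection{Consistency}

Two checks can be made independently of section \ref{resp}.

First, take $\s=2$ and $\e_i\to0$, and work in conformal time with $\tilde x=-k\tau$. Then $\delta=\delta(k)\tilde x^2$ and $a\propto(1-\delta/6)/\tilde x$. It follows that $z_{\rm s}\propto(1-5\delta/3)/\tilde x$ and $z_{\rm t}\propto(1-2\delta/3)/\tilde x$. At first order, (\ref{muk}) reads
\be
\partial_{\tilde x}^2u_k+\left(A+B\tilde x^2-\frac{2}{\tilde x^2}\right)u_k=0\,,
\ee
with $(1-A,B)=(\frac{10}{3},\frac72)\,\delta(k)$ for scalars and $(\frac43,2)\,\delta(k)$ for tensors. The positive-frequency solution is a Whittaker function, as in \cite{Z1}. With $\omega=A/(4\sqrt B)$,
\be
\sqrt{2k}\,u_k=\frac{e^{-\pi\omega/2}}{B^{1/4}\sqrt{\tilde x}}\,W_{\rmi\omega,3/4}\big(-\rmi\sqrt B\,\tilde x^2\big)\,.
\ee
Its small-$\tilde x$ limit and Stirling's series give
\be
\frac{\cP}{\bar\cP}=\frac{\pi e^{-\pi\omega}}{4B^{3/4}\left|\Gamma\!\left(\frac54+\rmi\omega\right)\right|^2}
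=A^{-3/2}\left[1-\frac{5B}{4A^2}+O(B^2)\right].
\ee
Thus $C_{\rm s}=5-\frac{35}{8}=\frac58$ and $C_{\rm t}=2-\frac52=-\frac12$, in agreement with (\ref{main2}).

Second, let $\s\to0$. Then $\alpha=\nu$ and $s$ are constant, and $(\vp,\sqrt\alpha X,h)$ obey the classical equations. For a trajectory displaced by $m=\delta/6$ e-folds, a rescaling of time gives
\be
\cP_{\rm s,t}(k)=\frac{\alpha^2}{s^3}\,\bar\cP_{\rm s,t}\!\left(\frac{s\,e^m}{\sqrt\alpha}\,k\right).
\ee
With $\chi_{\rm s}=5\alpha_0/2$ and $\chi_{\rm t}=2\alpha_0$, this yields $C_{\rm s}=-\frac74-\frac{11}{12}(2\e_1+\e_2)$ and $C_{\rm t}=-1-\frac43\e_1$. Since $K(\mu,0)=1$, both agree with (\ref{cs}) and (\ref{ct}), including the slow-roll terms.

\subsection{Comparison with earlier spectra}\label{comp}

At leading order in slow roll, the resummed spectra of \cite{BCT} have the scale dependence (\ref{main1}) with
\be
C_{\rm s}^{\rm BCT}=\frac{8\s^3-8\s^2-93\s+18}{2(\s-3)(\s+1)(\s+6)}\,,\qquad
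C_{\rm t}^{\rm BCT}=\frac{2\s}{\s+1}\,.
\ee
We confirm the power law $k^{-\s}$ but not its coefficient (table \ref{tab}). The scalar sign is reversed for $0.19\lesssim\s<7/4$, and the tensor sign for all $0<\s<3$. There are two causes. Horizon matching gives the amplitude a dependence $s^{-2}$ on a constant sound speed, whereas the true dependence is $s^{-3}$. In addition, the Hubble slow-roll tower is truncated in passing to the potential, although its higher members all contain terms of order $\delta$.

\begin{table}[ht]
\centering
\begin{tabular}{|c||c|c|c|c|c|c|c|}
\hline
$\s$ & $\to0$ & $1/2$ & $1$ & $3/2$ & $7/4$ & $2$ & $5/2$\\
\hline\hline
$C_{\rm s}$ & $-1.75$ & $-1.55$ & $-1.18$ & $-0.50$ & $0$ & $0.625$ & $2.28$\\
$C_{\rm s}^{\rm BCT}$ & $-0.50$ & $0.61$ & $1.34$ & $2.00$ & $2.37$ & $2.83$ & $4.69$\\
\hline
$C_{\rm t}$ & $-1$ & $-0.89$ & $-0.79$ & $-0.66$ & $-0.59$ & $-0.50$ & $-0.28$\\
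$C_{\rm t}^{\rm BCT}$ & $0$ & $0.67$ & $1$ & $1.20$ & $1.27$ & $1.33$ & $1.43$\\
\hline
\end{tabular}
\caption{\label{tab}The leading-order coefficients (\ref{main2}) and those implied by \cite{BCT}.}
\end{table}

The $\delta/\e$ term of \cite{Z1,Z2,Z3} is excluded by (\ref{master}), whose coefficient is finite as $\e\to0$. Its origin can also be located. Those papers use the flow parameters $\e_i^H$ of the \emph{corrected} Hubble rate. By (\ref{beta}), $\e_1^H=\e_1+\s\delta/2+O(\e_1\delta)$. Consequently $D^l\e_2^H$ contains the term
\be\label{tower}
-(-\s)^l\,\frac{\s^2\delta}{2\e_1}\qquad(l\ge0)\,,
\ee
and further derivatives bring no slow-roll suppression. The combination $\frac32\e_2^H+\frac12D\e_2^H$ in $\partial_\tau^2z_{\rm s}/(a^2H^2z_{\rm s})$ therefore contains $-\s^2(3-\s)\delta/(4\e_1)$. This cancels the explicit term $+\s^2(3-\s)\delta/(4\e_1)$ given by eq.~(3.20) of \cite{Z3}. If the explicit term is integrated as a power of time while the tower (\ref{tower}) is cut off at finite order, a spurious remainder of order $\delta/\e_1$ survives.

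The explicit terms themselves agree with our response function. By (\ref{K}), the scalar one alone contributes $\frac12\s K(3/2,\s)\,\delta/\e_1$. The coefficient is $\pi/4$ for $\s=1$ and $3/2$ for $\s=2$, exactly the values of $(3/2)^\s{\cal Q}_{-1}^{\star(s)}$ in table 1 of \cite{Z1}. The explicit tensor coefficients in that table are already negative, $-0.501\pi$ and $-1.01$ after the same rescaling. They approximate the values $-\pi/2$ and $-1$ that (\ref{master}) gives if the correction $\beta$ to the expansion rate is omitted.

\section{Observational consequences}\label{obs}

In this section we take $0<\s<3$ and $\delta>0$, and work at leading order in slow roll.

\subsection{Spectral indices}

For a pivot $k_0$ one has $\delta(k)=\delta(k_0)(k_0/k)^\s$. The changes in the scalar index, its running and the tensor-to-scalar ratio are
\be\label{dn}
\Delta n_{\rm s}=-\s C_{\rm s}\delta\,,\qquad \Delta\alpha_{\rm s}=-\s\,\Delta n_{\rm s}\,,\qquad
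\frac{\Delta r}{r}=(C_{\rm t}-C_{\rm s})\,\delta\,.
\ee
For $\s<7/4$ the scalar spectrum becomes bluer and acquires a negative running. Up to terms of order $\e_i\e_j$ and $\e_i\delta$, the consistency relation becomes
\be
n_{\rm t}+\frac r8=-\s C_{\rm t}\,\delta>0\,.
\ee

\subsection{Theoretical bounds}

The linear theory requires $\delta<1$ on all observed scales. Imposed at the quadrupole, this gives the prior $\delta(k_0)<365^{-\s}$ for $k_0=0.05\,{\rm Mpc}^{-1}$ \cite{BCT}. A negative $\Delta n_{\rm s}$ needs $\s>7/4$. For $7/4<\s<3$,
\be
\s C_{\rm s}=\left(\s-\frac74\right)\frac{\sqrt\pi\,\s(3+\s)\,\Gamma\!\left(1+\frac\s2\right)}{4\,\Gamma\!\left(\frac{5-\s}{2}\right)}<12\left(\s-\frac74\right),
\ee
because $\s(3+\s)<18$, $\Gamma(1+\s/2)<3\sqrt\pi/4$, and $\Gamma>0.885$ on the positive axis. Maximizing $(\s-7/4)\,365^{-\s}$, we conclude that
\be\label{nogo}
\Delta n_{\rm s}(k_0)>-\frac{12\cdot365^{-7/4}}{e\ln365}>-2.5\times10^{-5}\,.
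\ee
This is over a hundred times smaller than the uncertainty in $n_{\rm s}=0.974\pm0.003$ \cite{ACT1}. The negative shift invoked in \cite{P2} for fractional power-law potentials is therefore not produced by these equations in their range of validity.

A positive shift can be much larger. For $\s=1/4$ one has $C_{\rm s}=-1.66$, so that $\delta(k_0)=0.022$ gives $\Delta n_{\rm s}=0.009$ and $\Delta\alpha_{\rm s}=-0.002$, with $\delta\approx0.1$ at the quadrupole. The models that can benefit are those whose classical spectrum is too red, such as plateau models with $n_{\rm s}\approx0.965$.

The range $\s>7/4$ is further restricted by the growth of the discreteness scale, an argument of the type used in \cite{NS}. In the lattice picture of \cite{BCT}, the size $\delta_{\rm hol}$ of holonomy corrections satisfies $\dpl\,\delta_{\rm hol}^2=(H\lpl)^4$, with $\lpl=\sqrt{G\hbar}$. Suppose that $\s$ is constant during the last $N$ e-folds of inflation, that $\dpl<1$ at their start, and that $\delta_{\rm hol}<1$ at their end, where $H=H_{\rm f}$. Then $(H_{\rm f}\lpl)^4<e^{-\s N}$, that is,
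\be
\s<\frac4N\ln\frac{1}{H_{\rm f}\lpl}\,.
\ee
For $N\ge50$ and $H_{\rm f}\lpl\ge10^{-8}$ this gives $\s<1.48$. Under these assumptions, inverse-volume corrections can only suppress large-scale power.

\subsection{Estimate from the measured running}

The published limits on $\delta$ were obtained with the coefficients discussed in section \ref{comp}, and they need to be recomputed. We have not carried out a likelihood analysis. For small $\s$, where the signal resembles a constant running, a rough estimate is possible.

The combination of Planck, ACT, lensing and BAO data gives $\alpha_{\rm s}=0.0062\pm0.0052$ at $k_0=0.05\,{\rm Mpc}^{-1}$ \cite{ACT2}. We treat this as a Gaussian, neglect the classical running, and restrict to $\alpha_{\rm s}\le0$ as (\ref{dn}) demands. Then $95\%$ of the remaining weight lies at $\s^2|C_{\rm s}|\delta(k_0)<0.0069$, which corresponds to
\be
\delta(k_0)\lesssim0.07\quad(\s=1/4)\,,\qquad \delta(k_0)\lesssim0.02\quad(\s=1/2)\,.
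\ee
Both values lie below the respective priors, $0.23$ and $0.052$. This suggests that present data reach the range $\s\lesssim1/2$, where the limits of \cite{BCT} were weaker than the prior. The numbers are only indicative, since higher runnings and $O(\delta^2)$ terms matter at the lowest multipoles.

\section{Conclusions}

We have determined the inflationary spectra of LQC at first order in the inverse-volume correction. Equation (\ref{master}) gives them in closed form. For exponential potentials it is proved to all orders in slow roll, and for general potentials eqs.~(\ref{mug})--(\ref{ct}) provide it through next-to-leading order. Going further in $\delta$ would require the effective equations at second order.

The resulting phenomenology differs from the one tested so far. For $\s<7/4$ the signature is a deficit of scalar and tensor power on large scales, with an increased scalar index and a negative running. It is not amplified by $1/\e$, and it cannot redden the spectrum measurably at the standard pivot.

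These statements refer to the effective equations of \cite{BHKS,BC}. Other anomaly-free systems \cite{CLB} may lead to different values of $\zeta$, $\chi$ and $\beta$, which can be inserted in (\ref{c}) whenever the modes obey (\ref{muk}). The natural next step is a likelihood analysis based on (\ref{main1}) and (\ref{main2}), including the lowest multipoles, where the predicted deficit is largest.

\begin{thebibliography}{99}
\bibitem{BH} M.~Bojowald and G.~M.~Hossain, Phys.\ Rev.\ D {\bf 77} (2008) 023508.
\bibitem{BHKS} M.~Bojowald, G.~M.~Hossain, M.~Kagan and S.~Shankaranarayanan, Phys.\ Rev.\ D {\bf 79} (2009) 043505; erratum, {\bf 82} (2010) 109903.
\bibitem{BC} M.~Bojowald and G.~Calcagni, \emph{Inflationary observables in loop quantum cosmology}, JCAP {\bf 03} (2011) 032 [arXiv:1011.2779].
\bibitem{BCT} M.~Bojowald, G.~Calcagni and S.~Tsujikawa, \emph{Observational test of inflation in loop quantum cosmology}, JCAP {\bf 11} (2011) 046 [arXiv:1107.1540]; see also Phys.\ Rev.\ Lett.\ {\bf 107} (2011) 211302.
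\bibitem{Z1} T.~Zhu, A.~Wang, G.~Cleaver, K.~Kirsten, Q.~Sheng and Q.~Wu, \emph{Detecting quantum gravitational effects of loop quantum cosmology in the early universe?}, arXiv:1503.06761.
\bibitem{Z2} T.~Zhu et al., \emph{Scalar and tensor perturbations in loop quantum cosmology: High-order corrections}, arXiv:1508.03239.
\bibitem{Z3} T.~Zhu et al., \emph{Inflationary spectra with inverse-volume corrections in loop quantum cosmology and their observational constraints from Planck 2015 data}, arXiv:1510.03855.
\bibitem{P1} F.~Parvizi et al., \emph{Loop quantum inflation with inverse volume corrections in light of ACT data}, arXiv:2510.03882.
\bibitem{Roy} R.~Roy, G.~Otalora, J.~Saavedra and S.~Capozziello, \emph{Non-minimally coupled loop quantum inflation with inverse-volume corrections}, arXiv:2603.04182.
\bibitem{P2} F.~Parvizi and K.~Karami, \emph{Fractional power law inflationary potentials in loop quantum cosmology with inverse volume corrections in light of ACT observations}, arXiv:2607.22037.
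\bibitem{Stewart} E.~D.~Stewart, \emph{The spectrum of density perturbations produced during inflation to leading order in a general slow-roll approximation}, astro-ph/0110322.
\bibitem{KP} J.~Khoury and F.~Piazza, JCAP {\bf 07} (2009) 026 [arXiv:0811.3633].
\bibitem{GBG} J.~Grain, A.~Barrau and A.~Gorecki, \emph{Inverse volume corrections from loop quantum gravity and the primordial tensor power spectrum in slow-roll inflation}, arXiv:0902.3605.
\bibitem{GD} I.~M.~Gel'fand and L.~A.~Dikii, Russ.\ Math.\ Surveys {\bf 30}:5 (1975) 77.
\bibitem{Lewis} H.~R.~Lewis, Phys.\ Rev.\ Lett.\ {\bf 18} (1967) 510.
\bibitem{DLMF} F.~W.~J.~Olver et al.\ (eds.), \emph{NIST Handbook of Mathematical Functions}, Cambridge University Press (2010).
\bibitem{Wands} D.~Wands, Phys.\ Rev.\ D {\bf 60} (1999) 023507 [gr-qc/9809062].
\bibitem{SL} E.~D.~Stewart and D.~H.~Lyth, Phys.\ Lett.\ B {\bf 302} (1993) 171.
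\bibitem{ACT1} T.~Louis et al.\ (ACT Collaboration), JCAP {\bf 11} (2025) 062 [arXiv:2503.14452].
\bibitem{NS} W.~Nelson and M.~Sakellariadou, \emph{Lattice refining loop quantum cosmology and inflation}, arXiv:0706.0179.
\bibitem{ACT2} E.~Calabrese et al.\ (ACT Collaboration), JCAP {\bf 11} (2025) 063 [arXiv:2503.14454].
\bibitem{CLB} T.~Cailleteau, L.~Linsefors and A.~Barrau, \emph{Anomaly-free perturbations with inverse-volume and holonomy corrections in loop quantum cosmology}, arXiv:1307.5238.
\end{thebibliography}

\end{document}
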